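\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\G}{\widetilde{SL}(2,\mathbb{R})}
\newcommand{\h}{\mathbf{h}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vol}{\mathrm{vol}(S^{N-1})}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}

\title{A Short Construction of Aoyama's Generalized Fourier Transform and Smooth Dunkl Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

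\begin{abstract}
Aoyama deformed the Fourier transform, the Laplacian and the partial derivatives on $\R^N$ to operators $\F_b$, $H_b$ and $D_{b,n}$ on $L^2(\R^N,|x|^{2b}dx)$, governed by a unitary representation of $\G\times O(N)$. We give a short and elementary proof of the main results of this theory for all $N\ge1$ and $b>-N/2$. The explicit formula for $D_{b,n}$ follows from commutation relations and Schur's lemma. The representation is written down on Gaussians, where its unitarity and its integral kernels reduce to the Gamma integral. Its smooth vectors are found from an uncertainty inequality. The closed form and the growth of the Fourier kernel both follow from Pascal's rule.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A deformation of Fourier analysis}

The operators $\frac i2|x|^2$, $\frac i2\Delta$ and $E+\frac N2$, where $E=\sum_n x_n\partial_n$, generate a unitary representation of the universal covering group $\G$ on $L^2(\R^N)$. Up to a phase, the Fourier transform is the image of a Weyl element \cite{Howe}. Aoyama \cite{Ao} found a one-parameter deformation of this picture in which the partial derivatives survive. We first recall its ingredients.

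Throughout, $N\ge1$, $b>-N/2$, and
\[
\gamma:=b+\tfrac N2>0 .
\]
Write $L^2_b=L^2(\R^N,|x|^{2b}dx)$, with norm $\|\cdot\|_b$. The Schwartz space $\Sch=\Sch(\R^N)$ embeds continuously and densely in $L^2_b$. Let $\Har^m$ be the space of homogeneous harmonic polynomials of degree $m$, and put
\[
W_k:=\{e^{-|x|^2/2}P(x): P \text{ a polynomial of degree}\le k\},\qquad W:=\bigcup_k W_k .
\]
For $p\in\Har^m$ and smooth $F$, the deformed Laplacian of \cite{Ao} is
\begin{equation}\label{Hb}
H_b\bigl(F(|x|^2)p\bigr):=\Delta\bigl(F(|x|^2)p\bigr)+4bF'(|x|^2)p
=4\bigl(|x|^2F''+(\gamma+m)F'\bigr)p .
\end{equation}
This defines $H_b$ on $W$. Define a linear map $\omega_b$ on $\mathfrak{sl}_2(\R)$ by
\[
\omega_b\mat0100=\tfrac i2|x|^2,\qquad
\omega_b\mat0010=\tfrac i2H_b,\qquad
\omega_b\mat100{-1}=E+\gamma .
\]

We denote by $d\xi$ the invariant \emph{probability} measure on $S^{N-1}$, and by $\sigma_\xi x=x-2\langle \xi,x\rangle\xi$ the reflection in $\xi^\perp$. Let $Z_m(\langle\xi,\eta\rangle)$ be the reproducing kernel of $\Har^m$ in $L^2(S^{N-1},d\xi)$; thus $Z_m$ is a normalized Gegenbauer polynomial. For $w\in\C$ and $\theta=\langle\xi,\eta\rangle$, set
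\begin{equation}\label{Idef}
\I_b(w,\theta):=\sum_{m,k\ge0}\frac{(w/2)^{m+2k}}{k!\,(\gamma)_{m+k}}\,Z_m(\theta),
\qquad
\mathcal I_b(w):=\sum_{k\ge0}\frac{(w/2)^{2k}}{k!\,(b+1)_k}\quad(b>0).
\end{equation}
Summing over $k$ shows that $\I_b$ is the function $\mathscr I_{b,(N-2)/2}$ of \cite{Ao}.

\subsection{Main results}

The following theorem collects the main results of \cite{Ao}, including its Theorems 2.2.13, 2.4.3, 2.7.1, 3.2.1 and 3.3.1. The statements are Aoyama's, and our contribution is the proof.

\begin{thm}[Aoyama]\label{main}
Let $N\ge1$ and $b>-N/2$.
\begin{enumerate}
\item (Generalized derivatives) $H_b$ extends uniquely from $W$ to a continuous operator on $\Sch$. The operators $D_{b,n}:=\frac12[H_b,x_n]$ are given by
\begin{align}
D_{b,n}f(x)&=\partial_nf(x)+b\int_{S^{N-1}}\xi_n\,\frac{f(x)-f(\sigma_\xi x)}{\langle\xi,x\rangle}\,d\xi\label{D1}\\
&=\partial_nf(x)+\frac{2b}{\vol}\int_{|y|=|x|}\frac{x_n-y_n}{|x-y|^N}\bigl(f(x)-f(y)\bigr)\frac{dS(y)}{|x|},\label{D2}
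\end{align}
where in \eqref{D2} $x\neq0$ and $dS$ is surface measure. They satisfy
\[
[D_{b,j},D_{b,n}]=0,\qquad \sum_nD_{b,n}^2=H_b,\qquad \frac12\sum_n\{D_{b,n},x_n\}=E+\gamma .
\]

\item (The representation) There is a unique unitary representation $\Omega_b$ of $\G$ on $L^2_b$ whose differential on $W$ is $\omega_b$. Its space of smooth vectors is $\Sch$. It commutes with $O(N)$, and
\[
L^2_b\cong\sideset{}{^\oplus}\sum_{m\ge0}\pi_{\gamma+m-1}\boxtimes\Har^m ,
\]
where $\pi_\lambda$ is the irreducible unitary representation of lowest weight $\lambda+1$.

\item (The standard representation) For each $n$, conjugation by $\Omega_b$ acts on $\R x_n+\R\,iD_{b,n}$ as the standard representation.

\item (The Fourier transform) The unitary operator $\F_b:=i^{\gamma}\exp\bigl(\frac{\pi i}4(H_b-|x|^2)\bigr)$ preserves $\Sch$, and
\[
\F_b^2f(x)=f(-x),\qquad \F_b^{-1}=\overline{\F}_b,\qquad
\F_bD_{b,n}=ix_n\F_b,\qquad \F_bx_n=iD_{b,n}\F_b .
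\]
It multiplies the Laguerre function $e^{-|x|^2/2}L_\ell^{(\gamma+m-1)}(|x|^2)\,p$, $p\in\Har^m$, by $(-i)^{2\ell+m}$.

\item (Integral kernels) Let $\re t\ge0$, $\theta=\frac{\langle x,y\rangle}{|x||y|}$ and $c_{b,N}=\frac{\Gamma(N/2)}{2^\gamma\pi^{N/2}\Gamma(\gamma)}$. On $\Sch$, the operators $\F_b$, $e^{\frac t2(H_b-|x|^2)}$ and $e^{\frac t2H_b}$ are given by absolutely convergent integrals against $c_{b,N}|y|^{2b}dy$, with respective kernels
\begin{align*}
B_b(x,y)&=\I_b\bigl(-i|x||y|,\theta\bigr),\\
\Lambda_b(x,y;t)&=(\sinh t)^{-\gamma}\,e^{-\frac{|x|^2+|y|^2}{2}\coth t}\,\I_b\Bigl(\frac{|x||y|}{\sinh t},\theta\Bigr)&&(t\notin\pi i\mathbb Z),\\
h_b(x,y;t)&=t^{-\gamma}\,e^{-\frac{|x|^2+|y|^2}{2t}}\,\I_b\Bigl(\frac{|x||y|}{t},\theta\Bigr)&&(t\ne0).
\end{align*}
If $b>0$, then
\begin{equation}\label{closed}
\I_b(w,\theta)=\frac1{B(b,N/2)}\int_0^1u^{b-1}(1-u)^{\frac N2-1}\,\mathcal I_b(uw)\,e^{(1-u)w\theta}\,du .
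\end{equation}
\end{enumerate}
\end{thm}

Here $i^\gamma=e^{\pi i\gamma/2}$, $\overline{\F}_bf=\overline{\F_b\bar f}$, and the powers in item 5 are continued from $t>0$. We have made two points of \cite{Ao} explicit: the measure called $dy$ there is $dS(y)/|x|$, and the values of $t$ at which the kernels are undefined are excluded.

The table compares the two proofs.

\begin{center}
\small
\begin{tabular}{l|p{0.40\textwidth}|p{0.27\textwidth}}
Step & In \cite{Ao} & Here\\ \hline
Formula for $D_{b,n}$ & singular integrals of spherical harmonics & Schur's lemma\\
Existence of $\Omega_b$ & Laguerre ladder relations; integration theorem for discretely decomposable modules & one Gram matrix\\
Smooth vectors & Laguerre connection coefficients & uncertainty inequality\\
Intertwining & action of $x_n$, $D_{b,n}$ on the Laguerre basis & commutators\\
Kernels & Olshanski semigroup; Hille--Hardy formula & the Gamma integral\\
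Formula \eqref{closed} & Bessel convolution via Laplace transforms & Pascal's rule\\
Kernel bound, $b<0$ & Taylor remainders; continuation in $b$ & the same recurrence
\end{tabular}
\end{center}

Besides general facts of functional analysis, we use three classical results. None involves the deformed operators.
\begin{itemize}
\item[(A)] The homogeneous polynomials of degree $k$ form $\bigoplus_j|x|^{2j}\Har^{k-2j}$. The nonzero $\Har^m$ are irreducible and pairwise inequivalent under $O(N)$, and $|Z_m|\le\dim\Har^m\le C(1+m)^N$ \cite{DX}.
\item[(B)] $W$ is dense in $\Sch$, and each continuous seminorm of $\Sch$ is at most $C(1+k)^M\|\cdot\|_0$ on $W_k$, with $C,M$ independent of $k$. This is the Hermite description of $\Sch$ \cite[Appendix to V.3]{RS}.
\item[(C)] The plane wave expansion $\I_0(w,\theta)=e^{w\theta}$ holds \cite[\S11.5]{Wa}; for $N=1$ it reads $e^{\pm w}=\cosh w\pm\sinh w$. For $b>0$, $\mathcal I_b(w)$ is the mean of $e^{wv}$ over $v\in[-1,1]$ with weight $(1-v^2)^{b-1/2}$ \cite[\S3.3]{Wa}.
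\end{itemize}

Several ideas below are borrowed. The relations of Subsection~\ref{s21} are modelled on those of Dunkl \cite{Du} and Heckman \cite{He}, and the proof of commutativity is the one in Etingof--Ma \cite[Theorem 2.15]{EM}. Dunkl operators for infinite groups such as $O(N)$ already occur, algebraically, in the continuous Cherednik algebras of Etingof--Gan--Ginzburg \cite[\S3.3.2, \S5.1]{EGG}. For $b=0$, the action on Gaussians in Subsection~\ref{s31} is the familiar one of the oscillator representation, and it contains the Hecke--Bochner identity. For $L^2$-models of $\pi_\lambda$, see Kostant \cite{Ko} and Ben Sa\"id--Kobayashi--{\O}rsted \cite{BKO}; the latter is the method followed in \cite{Ao}. Finally, the identity behind \eqref{closed} is of Hagen--Rothe type, and finite differences are a known way to prove such identities \cite{Chu}.

\section{The generalized derivatives}\label{s2}

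This section proves item 1 of Theorem~\ref{main}. We start from the right-hand side of \eqref{D1} and recover $H_b$ from it.

\subsection{Commutation relations}\label{s21}

For $\xi\in S^{N-1}$, put
\[
\delta_\xi f(x):=\frac{f(x)-f(\sigma_\xi x)}{\langle\xi,x\rangle}
=2\int_0^1(\partial_\xi f)\bigl(x-2u\langle\xi,x\rangle\xi\bigr)\,du .
\]
The integral shows that $\delta_\xi$ is continuous on $C^\infty(\R^N)$, uniformly in $\xi$. The same holds on $\Sch$: use the integral where $|\langle\xi,x\rangle|\le1$ and the quotient elsewhere.

\begin{dfn}[The operators $T_v$]
For $v\in\R^N$, let $T_v:=\partial_v+b\int\langle v,\xi\rangle\,\delta_\xi\,d\xi$. Write $T_n:=T_{e_n}$ and $\Delta_T:=\sum_nT_n^2$.
\end{dfn}

The $T_v$ are continuous on $C^\infty(\R^N)$ and on $\Sch$, and they lower the degree of homogeneous polynomials by one. They satisfy $RT_vR^{-1}=T_{Rv}$ for $R\in O(N)$, acting on functions. Taking $R=\sigma_\xi$ gives
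\begin{equation}\label{refl}
[T_n,\sigma_\xi]=2\xi_nT_\xi\sigma_\xi,\qquad \{T_\xi,\sigma_\xi\}=0 .
\end{equation}
Since $[\delta_\xi,x_n]=2\xi_n\sigma_\xi$ and $\delta_\xi$ commutes with radial functions,
\begin{equation}\label{Tx}
[T_j,x_n]=\delta_{jn}+2b\int\xi_j\xi_n\sigma_\xi\,d\xi,\qquad
[T_n,F(|x|^2)]=2x_nF'(|x|^2).
\end{equation}

\begin{lmm}[Basic relations]\label{rel}
On $C^\infty(\R^N)$,
\[
[T_j,T_k]=0,\qquad[\Delta_T,x_n]=2T_n,\qquad\sum_n\{T_n,x_n\}=2(E+\gamma).
\]
\end{lmm}

\begin{proof}
Polynomials are dense in $C^\infty(\R^N)$, so we work on polynomials. By the Jacobi identity, \eqref{Tx} and \eqref{refl},
\[
[[T_j,T_k],x_n]=[T_j,[T_k,x_n]]-[T_k,[T_j,x_n]]
=4b\int\xi_n(\xi_k\xi_j-\xi_j\xi_k)T_\xi\sigma_\xi\,d\xi=0 .
\]
As $[T_j,T_k]1=0$, the first relation follows. The second is
\[
[\Delta_T,x_n]=\sum_j\{T_j,[T_j,x_n]\}=2T_n+2b\int\xi_n\{T_\xi,\sigma_\xi\}\,d\xi=2T_n .
\]
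For the third, put $S=\int\sigma_\xi\,d\xi$. Then $\sum_nx_nT_n=E+b(1-S)$ and $\sum_n[T_n,x_n]=N+2bS$. Add twice the former to the latter.
\end{proof}

\subsection{Identification with $H_b$ and $D_{b,n}$}

The next proposition replaces the evaluation of spherical integrals.

\begin{prp}[The operator $H_b$ as a sum of squares]\label{ident}
For $p\in\Har^m$ and smooth $F$, we have $\Delta_T(F(|x|^2)p)=H_b(F(|x|^2)p)$.
\end{prp}

\begin{proof}
The operator $\Delta_T$ commutes with $O(N)$ and maps $\Har^m$ into the homogeneous polynomials of degree $m-2$. By (A), these contain no copy of $\Har^m$. Hence $\Delta_Tp=0$. By \eqref{Tx} and Lemma~\ref{rel}, for any smooth $f$,
\begin{equation}\label{leib}
\Delta_T\bigl(F(|x|^2)f\bigr)=F\,\Delta_Tf+4F'\,(E+\gamma)f+4|x|^2F''f .
\end{equation}
For $f=p$ this is \eqref{Hb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, item 1]
By Proposition~\ref{ident} and (B), $\Delta_T$ is the unique continuous extension of $H_b$ to $\Sch$. Lemma~\ref{rel} then gives $D_{b,n}=T_n$, which is \eqref{D1}, together with the three relations.

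For \eqref{D2}, substitute $y=\sigma_\xi x$. Then $x-y=2\langle\xi,x\rangle\xi$, so $\xi_n/\langle\xi,x\rangle=2(x_n-y_n)/|x-y|^2$. The chord from $x$ to $y$ makes an angle of cosine $|x-y|/(2|x|)$ with the normal at $y$. So $dS(y)$ subtends at $x$ the solid angle $|x-y|^{2-N}dS(y)/(2|x|)$. Both $\xi$ and $-\xi$ give the same $y$, so the image of $\vol\,d\xi$ is $|x-y|^{2-N}dS(y)/|x|$, as required. For $N=1$, $dS$ is counting measure, the term $y=x$ is omitted, and the identity is immediate.
\end{proof}

From now on $H_b$, and hence each $\omega_b(X)$, is a continuous operator on $\Sch$.

\section{The representation and the Fourier transform}\label{s3}

This section proves items 2--4 of Theorem~\ref{main}.

\subsection{The action on Gaussians}\label{s31}

By a \emph{Gaussian} we mean a function
\[
\phi_{\tau,p}(x):=e^{i\tau|x|^2/2}p(x),\qquad \operatorname{Im}\tau>0,\quad p\in\Har^m .
\]
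The map $\tau\mapsto\phi_{\tau,p}$ is holomorphic with values in $\Sch$. Its derivatives at $\tau=i$ are multiples of $|x|^{2\ell}\phi_{i,p}$, and by (A) these span $W$. So by (B), \emph{the Gaussians span a dense subspace of $\Sch$, and hence of $L^2_b$.}

An element $g\in\G$ is a matrix $(g_{jk})\in SL(2,\R)$ together with a holomorphic logarithm of $\mu(g,\tau):=g_{21}\tau+g_{22}$ on the upper half-plane. The product is given by $\log\mu(gg',\tau)=\log\mu(g,g'\tau)+\log\mu(g',\tau)$, where matrices act on $\tau$ by M\"obius transformations.

\begin{prp}[Construction of $\Omega_b$]\label{rep}
The formula
\begin{equation}\label{act}
\Omega_b(g)\phi_{\tau,p}:=\mu(g,\tau)^{-\gamma-m}\,\phi_{g\tau,p}\qquad(p\in\Har^m)
\end{equation}
defines a unitary representation of $\G$ on $L^2_b$ commuting with $O(N)$. Every $f\in\Sch$ is a smooth vector, and $d\Omega_b(X)f=\omega_b(X)f$.
\end{prp}

\begin{proof}
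Gaussians with different $m$ are orthogonal. For $p,q\in\Har^m$, polar coordinates give
\begin{equation}\label{gram}
\langle\phi_{\tau,p},\phi_{\tau',q}\rangle_b=\frac{\vol\,\Gamma(\gamma+m)}2\Bigl(\frac{\tau-\overline{\tau'}}{2i}\Bigr)^{-\gamma-m}\int p\,\bar q\,d\xi .
\end{equation}
Moreover,
\[
\log\frac{g\tau-\overline{g\tau'}}{2i}=\log\frac{\tau-\overline{\tau'}}{2i}-\log\mu(g,\tau)-\overline{\log\mu(g,\tau')} .
\]
Indeed, the exponentials of the two sides agree, both sides are continuous in $(\tau,\tau')$, and both are real when $\tau=\tau'$. Thus \eqref{act} preserves all inner products of Gaussians, and so extends to a linear isometry of $L^2_b$. The group law, strong continuity and commutation with $O(N)$ are clear on Gaussians.

By \eqref{act}, the subgroups $\exp t\mat0100$ and $\exp t\mat100{-1}$ act by $f\mapsto e^{it|x|^2/2}f$ and $f\mapsto e^{\gamma t}f(e^tx)$. For $\exp t\mat0010$, formula \eqref{Hb} gives
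\[
\frac d{dt}\Big|_{t=0}(1+t\tau)^{-\gamma-m}\phi_{\tau/(1+t\tau),p}
=-\Bigl((\gamma+m)\tau+\frac i2\tau^2|x|^2\Bigr)\phi_{\tau,p}=\frac i2H_b\phi_{\tau,p}.
\]
Hence $d\Omega_b(X)=\omega_b(X)$ on Gaussians. The generator $d\Omega_b(X)$ is closed and $\omega_b(X)$ is continuous on $\Sch$, so the equality extends to $\Sch$. Since $\omega_b(X)\Sch\subset\Sch$, every product of generators is defined on $\Sch$. That is, $\Sch$ consists of smooth vectors.
\end{proof}

Put $X_0:=\mat0{-1}10$ and $\h:=i\omega_b(X_0)=\frac12(|x|^2-H_b)$. By Proposition~\ref{rep}, $\h$ is symmetric on $\Sch$. By \eqref{leib}, for every polynomial $P$,
\begin{equation}\label{tri}
\h\bigl(e^{-|x|^2/2}P\bigr)=e^{-|x|^2/2}\bigl(E+\gamma-\tfrac12\Delta_T\bigr)P .
\end{equation}
So $\h$ preserves $W_k$ and acts on $W_k/W_{k-1}$ by $\gamma+k$. By symmetry,
\begin{equation}\label{spec}
\h=\gamma+k\quad\text{on the orthogonal complement of $W_{k-1}$ in $W_k$}\qquad(W_{-1}:=0).
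\end{equation}
In particular $\h$ is essentially self-adjoint on $W$, $\h\ge\gamma$, and $\Omega_b(e^{tX_0})=e^{-it\h}$.

\begin{prp}[Uniqueness and decomposition]\label{dec}
The representation $\Omega_b$ is determined by its differential on $W$, and it decomposes as in Theorem~\ref{main}.
\end{prp}

\begin{proof}
Like $\h$, the operator $|x|^2$ is essentially self-adjoint on $W$, because $\Sch$ is a core and $W$ is dense in $\Sch$. So the differential on $W$ determines the action of $e^{tX_0}$ and $\exp t\mat0100$. These subgroups generate $\G$.

For $0\ne p\in\Har^m$, let $M_p$ be the closed span of the $\phi_{\tau,p}$ in $L^2_b$. By \eqref{act} and \eqref{gram}, it is a subrepresentation whose class depends only on $m$, and $L^2_b$ is the Hilbert sum of the spaces $M_p\boxtimes\Har^m$, with one $p$ for each $m$. By holomorphy in $\tau$, $M_p$ is the closure of $\C[|x|^2]\phi_{i,p}$. On this space $\h$ is triangular by \eqref{tri}, with simple eigenvalues $\gamma+m+2\ell$, $\ell\ge0$. The lowest eigenvector $\phi_{i,p}$ is cyclic by \eqref{act}. As its eigenvalue is simple, it lies in any given closed invariant subspace of $M_p$ or in the orthogonal complement. Hence $M_p$ is irreducible, of lowest weight $\gamma+m$.
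\end{proof}

\begin{rmk}[Characterization of $\Omega_b$]
The characterization in \cite[\S2.2]{Ao} also follows quickly. Suppose that $U$ is unitary and that $U\Omega_bU^{-1}$ has the same action of $O(N)$, of dilations and of $e^{it|x|^2/2}$ as $\Omega_b$. By Schur's lemma, $U$ acts on each $O(N)$-isotypic component through an operator on radial functions. This operator commutes with all $e^{it|x|^2/2}$, so it is a multiplication. It commutes with dilations, so it is a scalar. Hence $U\Omega_bU^{-1}=\Omega_b$.
\end{rmk}

\subsection{Smooth vectors}

The spaces $W_k$ do not depend on $b$. We show that, up to powers of $k$, neither do their norms.

\begin{lmm}[Comparison of norms]\label{norms}
For $b,b'>-N/2$ there are $C,M$ such that $\|f\|_{b'}\le C(1+k)^M\|f\|_b$ for all $k$ and all $f\in W_k$.
\end{lmm}

\begin{proof}
Put $Q=-\langle H_bf,f\rangle_b$, so that $2\langle\h f,f\rangle_b=\|f\|_{b+1}^2+Q$. Applying $\h\ge\gamma$ to the dilate $f(\sqrt\varepsilon\,x)$ gives the uncertainty inequality
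\[
\varepsilon^{-1}\|f\|_{b+1}^2+\varepsilon Q\ge2\gamma\|f\|_b^2\qquad(\varepsilon>0).
\]
Letting $\varepsilon\to\infty$ shows $Q\ge0$. By \eqref{spec}, both $\|f\|^2_{b+1}$ and $Q$ are therefore at most $2(\gamma+k)\|f\|_b^2$. Taking $\varepsilon=\gamma/(2\gamma+2k)$, we obtain
\[
\frac{\gamma^2}{2(\gamma+k)}\|f\|_b^2\le\|f\|_{b+1}^2\le2(\gamma+k)\|f\|_b^2 .
\]
This holds for every $b>-N/2$, so the lemma is true when $b'-b$ is an integer. In general, choose integers $j,j'$ with $b\le b'+j\le b+j'$, and use $\|f\|_{b'+j}^2\le\|f\|_b^2+\|f\|_{b+j'}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, item 2]
It remains to show that a smooth vector $f$ lies in $\Sch$. Expand $f=\sum_kf_k$ in the eigenspaces \eqref{spec}. Since $f$ is in the domain of every power of $\h$, the norms $\|f_k\|_b$ decay faster than any power of $k$. By Lemma~\ref{norms} with $b'=0$, and by (B), the series converges in $\Sch$.
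\end{proof}

It follows that each $\Omega_b(g)$ preserves $\Sch$. It is continuous on $\Sch$ by the closed graph theorem.

\subsection{The standard representation and $\F_b$}

\begin{proof}[Proof of Theorem~\ref{main}, item 3]
For $v\in\R^2$, put $A(v)=v_1x_n+iv_2D_{b,n}$. By Section~\ref{s2} and homogeneity,
\[
[|x|^2,D_{b,n}]=-2x_n,\quad [H_b,x_n]=2D_{b,n},\quad [H_b,D_{b,n}]=0,\quad [E,D_{b,n}]=-D_{b,n}.
\]
Together with $[|x|^2,x_n]=0$ and $[E,x_n]=x_n$, these say that $[\omega_b(X),A(v)]=A(Xv)$.

Let $\phi$ be a Gaussian. By \eqref{act}, the curve $u(t)=A(e^{tX}v)\,\Omega_b(e^{tX})\phi$ is smooth in $\Sch$, and the last relation gives $u'=\omega_b(X)u$. Hence $\Omega_b(e^{-tX})u(t)$ is constant. By density, and since the $e^{tX}$ generate the group,
\begin{equation}\label{std}
\Omega_b(g)A(v)\Omega_b(g)^{-1}=A(gv)\qquad\text{on }\Sch
\end{equation}
for all $g\in\G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, item 4]
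We have $\F_b=i^\gamma\Omega_b(e^{\pi X_0/2})$, and the matrix underlying $e^{\pi X_0/2}$ is $X_0$. So \eqref{std} gives the two intertwining relations. Formula \eqref{act} becomes
\[
\F_b\phi_{is,p}=(-i)^ms^{-\gamma-m}\phi_{i/s,p}\qquad(\re s>0),
\]
which gives both inversion formulas on Gaussians, and hence on $L^2_b$.

Finally, the eigenvectors of $\h$ in $M_p$ arise from the $|x|^{2\ell}\phi_{i,p}$ by orthogonalization. They are the stated Laguerre functions, since the $L^{(\gamma+m-1)}_\ell$ are the orthogonal polynomials for the weight $r^{\gamma+m-1}e^{-r}$. Their eigenvalues under $\F_b=i^\gamma e^{-\pi i\h/2}$ are $(-i)^{2\ell+m}$.
\end{proof}

\section{The integral kernels}\label{s4}

This section proves item 5 of Theorem~\ref{main}.

\subsection{The function $\I_b(w,\theta)$}

Since $(\gamma)_{m+k}\ge c\,2^{-m-k}m!\,k!$ for some $c>0$, the bound in (A) shows that the absolute values of the terms of $\I_b(w,\theta)$ sum to at most $Ce^{C|w|}$. Collecting powers of $w$,
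\[
\I_b(w,\theta)=\sum_{d\ge0}\frac{a_d(b)}{(\gamma)_d}\Bigl(\frac w2\Bigr)^d,\qquad
a_d(b):=\sum_{0\le k\le d/2}\binom{b+\frac N2+d-1}{k}Z_{d-2k}(\theta).
\]
The $a_d$ are polynomials in $b$. With $a_{-1}=a_{-2}=0$, Pascal's rule gives
\begin{equation}\label{pascal}
a_d(b+1)-a_d(b)=a_{d-2}(b+2).
\end{equation}
Both parts of the next proposition come from this recurrence.

\begin{prp}[Closed form and growth]\label{growth}
Formula \eqref{closed} holds for $b>0$. For every $b>-N/2$ there are $C,M$ such that
\[
|\I_b(w,\theta)|\le C(1+|w|)^Me^{|\re w|}\qquad\text{for all }w\text{ and }\theta .
\]
\end{prp}

\begin{proof}
Expand the right-hand side of \eqref{closed} in $w$ and use the Beta integral. The result is $\sum_d\tilde a_d(b)(w/2)^d/(\gamma)_d$, where
\begin{gather*}
\tilde a_d(b)=\sum_{2k+j=d}c_k(b)\,\frac{(N/2)_j\,(2\theta)^j}{j!},\\
c_k(b)=\frac{(b)_{2k}}{k!\,(b+1)_k}=\binom{b+2k-1}{k}-\binom{b+2k-1}{k-1}.
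\end{gather*}
By Pascal's rule, $c_k(b+1)-c_k(b)=c_{k-1}(b+2)$, with $c_{-1}=0$. So the polynomials $\tilde a_d$ also satisfy \eqref{pascal}. Since $c_k(0)=0$ for $k\ge1$, we have $\tilde a_d(0)=(N/2)_d(2\theta)^d/d!$, and this equals $a_d(0)$ by (C). By induction on $d$, the difference $a_d-\tilde a_d$ is a polynomial of period $1$ vanishing at $0$, hence zero. This proves \eqref{closed}.

For $b>0$, \eqref{closed} and (C) express $\I_b(w,\theta)$ as the mean of $e^{wv}$ for a probability measure on $[-1,1]$. So $\I_b$ and all its $w$-derivatives are bounded by $e^{|\re w|}$. For any $b>-N/2$, comparing coefficients turns \eqref{pascal} into
\[
\I_b=\I_{b+1}+\frac w\gamma\,\partial_w\I_{b+1}-\frac{w^2}{4\gamma(\gamma+1)}\,\I_{b+2}.
\]
After finitely many iterations, $\I_b$ is a finite sum of polynomials in $w$ times derivatives of functions $\I_{b'}$ with $b'>0$. The bound follows.
\end{proof}

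\subsection{Evaluation on Gaussians}

All three kernel formulas follow from one integral.

\begin{lmm}[A Gaussian integral]\label{gauss}
For $\zeta\in\C$, $\re s>0$ and $p\in\Har^m$,
\[
c_{b,N}\int_{\R^N}\I_b\bigl(\zeta|x||y|,\theta\bigr)\,e^{-s|y|^2/2}p(y)\,|y|^{2b}dy
=\zeta^ms^{-\gamma-m}e^{\zeta^2|x|^2/(2s)}p(x).
\]
\end{lmm}

\begin{proof}
Write $y=r\eta$, so that $c_{b,N}|y|^{2b}dy=r^{2\gamma-1}dr\,d\eta/(2^{\gamma-1}\Gamma(\gamma))$. The majorant $Ce^{C|w|}$ allows us to integrate \eqref{Idef} term by term. The integral over $\eta$ selects the index $m$ and reproduces $p(x/|x|)$. The integral over $r$ is
\[
\frac1{2^{\gamma-1}\Gamma(\gamma)}\int_0^\infty r^{2(\gamma+m+k)-1}e^{-sr^2/2}\,dr=2^{m+k}(\gamma)_{m+k}\,s^{-\gamma-m-k}.
\]
The factor $(\gamma)_{m+k}$ cancels, and the sum over $k$ is the exponential series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, item 5]
By item 4, $H_b=-\F_b|x|^2\F_b^{-1}$ on $\Sch$. So $H_b$, like $-\h$, is essentially self-adjoint and nonpositive. Let $U_t$ be either $e^{-t\h}$ or $e^{tH_b/2}$, for $\re t\ge0$. The proposed kernel of $U_t$ is
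\[
K(x,y)=\zeta^\gamma e^{-\alpha(|x|^2+|y|^2)/2}\,\I_b\bigl(\zeta|x||y|,\theta\bigr),
\]
with $(\zeta,\alpha)=(1/\sinh t,\coth t)$ or $(1/t,1/t)$, respectively. If $\re t>0$, then $\re\alpha>0$. If $\re t=0$, then $\zeta$ and $\alpha$ are purely imaginary. In both cases Proposition~\ref{growth} shows that $K$ is polynomially bounded in $y$, locally uniformly in $x$. So the integral operator with kernel $K$ is continuous from $\Sch$ to $C(\R^N)$, and it suffices to compare it with $U_t$ on Gaussians.

By Lemma~\ref{gauss}, with $s+\alpha$ in place of $s$, this operator sends $\phi_{is,p}$ to $\mu_t^{-\gamma-m}\phi_{is_t,p}$, where $\mu_t=(s+\alpha)/\zeta$ and $s_t=\alpha-\zeta^2/(s+\alpha)$. Explicitly,
\[
(\mu_t,s_t)=\Bigl(\cosh t+s\sinh t,\ \frac{\sinh t+s\cosh t}{\cosh t+s\sinh t}\Bigr)
\qquad\text{or}\qquad
\Bigl(1+ts,\ \frac s{1+ts}\Bigr).
\]
These expressions make sense on the whole half-plane $\re t\ge0$, with $\mu_t\ne0$ and $\re s_t>0$, because $\frac{1-s_t}{1+s_t}=e^{-2t}\frac{1-s}{1+s}$ in the first case and $s_t^{-1}=s^{-1}+t$ in the second. The power of $\mu_t$ is the continuous branch equal to $1$ at $t=0$, as one sees by letting $t\downarrow0$.

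For $t=i\varphi$ with $\varphi$ real, the identity
\[
U_t\phi_{is,p}=\mu_t^{-\gamma-m}\phi_{is_t,p}
\]
is exactly \eqref{act}, with $g=e^{\varphi X_0}$ or $g=\exp\varphi\mat0010$. Both sides are continuous $L^2_b$-valued functions on $\re t\ge0$, holomorphic in the interior. By Schwarz reflection and the identity theorem, they agree throughout. This proves the formulas for $\Lambda_b$ and $h_b$.

At $t=\pi i/2$ we have $\alpha=0$, $\zeta=-i$ and $(\sinh t)^{-\gamma}=i^{-\gamma}$, which gives $B_b$. Formula \eqref{closed} was proved in Proposition~\ref{growth}.
\end{proof}

\end{document}
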